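\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Strict concavity and sharp lower bounds for centralizing sequences of $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} For a non-ordinary $p$-divisible group $D$ over an algebraically closed field of characteristic $p$, let $\gamma_D(m):=\dim\mathbf{Aut}(D[p^m])$ and let $n_D$ be the least level at which $D$ is determined by its truncation. Gabber and Vasiu proved that $\gamma_D$ is concave and increases strictly up to $n_D$. Ding and Xiao asked whether the concavity is strict in this range. We show that it is always strict at $m=1$ and $m=2$, and that strictness can fail at every $m\ge3$. We bound all the $\gamma_D(m)$ from below in terms of the Newton polygon and deduce the optimal inequality $\gamma_D(m)\ge m(2n_D-m)$ for $m\le n_D$. For each isoclinic isogeny class and each $m$ we find the exact minimum of $\gamma_D(m)$.

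\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a $p$-divisible group $D$ over $k$ of codimension $c$, dimension $d$, height $r=c+d$, and $a$-number $a_D$. Write $n_D$ for the least $n\in\N$ such that $c$, $d$, and $D[p^n]$ determine $D$ up to isomorphism. The numbers $\gamma_D(m):=\dim\mathbf{Aut}(D[p^m])$ form the {\it centralizing sequence} of $D$. They are the codimensions of the level $m$ strata in the versal deformation of $D$, cf. [Va]. For $m\ge1$ put
$$\delta_D(m):=\gamma_D(m)-\gamma_D(m-1).$$
All these numbers vanish if $D$ is ordinary. Otherwise, the main theorem of Gabber and Vasiu [GV, Thm. 1] says that $a_D^2\le\gamma_D(1)$, that $\gamma_D(n_D)\le cd$, and that
\begin{equation}\label{GV}
\delta_D(1)\ge\delta_D(2)\ge\cdots\ge\delta_D(n_D)>0=\delta_D(n_D+1)=\cdots.
\end{equation}
We study two problems raised by this theorem.

\medskip
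{\bf Problem 1.} Decide which inequalities in (\ref{GV}) are always strict.

\smallskip
{\bf Problem 2.} Find optimal lower bounds for $\gamma_D(m)$.

\subsection{Strict concavity}

Ding and Xiao [DX, Sect. 1] asked whether $\delta_D(1),\ldots,\delta_D(n_D)$ is strictly decreasing. They proved that it is if $D$ is {\it $F$-circular}, i.e. if the Frobenius permutes a basis of the Dieudonn\'e module in a single cycle, up to factors $p$. They also showed that strictness fails for general $F$-crystals, to which (\ref{GV}) had been extended in [Xi]. The next two theorems answer their question for every $p$.

\begin{thm}\label{T1}
The following two properties hold:

\smallskip
{\bf (a)} If $D$ is not ordinary, then $\delta_D(1)>\delta_D(2)$.

\smallskip
{\bf (b)} If $n_D\ge2$, then $\delta_D(2)>\delta_D(3)$.
\end{thm}

\begin{thm}\label{T2}
Let $q\ge1$ and $n\ge2q$ be integers. There exists $D$ with $a_D=1$, $(c,d)=(n+q,2n)$, $n_D=n$, and
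$$\delta_D(m)=\begin{cases}
3n+q-2m+1&\text{if }1\le m\le q,\\
2n&\text{if }q<m\le2q,\\
2n+2q-2m+1&\text{if }2q<m\le n.
\end{cases}$$
\end{thm}

For instance, $(q,n)=(2,4)$ gives the differences $13,11,8,8$. For $m\ge3$ the integer $q=\lfloor m/2\rfloor+1$ satisfies $q<m<2q\le m+2$. Thus we get:

\begin{cor}\label{C1}
Let $m\ge1$. The inequality $\delta_D(m)>\delta_D(m+1)$ holds for all non-ordinary $D$ with $n_D\ge m$ if and only if $m\le2$. For $m\ge3$ there are counterexamples with any prescribed $n_D\ge m+2$.
\end{cor}

Theorem \ref{T1} is proved in Subsection \ref{PT1}. It rests on a description of the identity component of $\mathbf{End}(D[p^m])$ as the radical of the trace form. We use this to show that if $\delta_D(2)=\delta_D(3)$, then Kraft's normal form [Kr] for $D[p]$ also exists for $D[p^2]$. Theorem \ref{T2} is proved in Subsection \ref{PT2}.

\subsection{Lower bounds}

Let $\nu:[0,r]\to[0,d]$ be the Newton polygon of $D$, viewed as a convex function. Its distance from the Hodge polygon is measured by
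$$f(s):=\nu(c+s)-\max\{0,s\}\qquad(-c\le s\le d).$$
We extend $f$ by zero to $\mathbb R$. Its maximum is $f(0)=\nu(c)$.

\begin{thm}\label{T3}
For $m\ge1$ the following two properties hold:

\smallskip
{\bf (a)} We have $\displaystyle\gamma_D(m)\ge\int_{\mathbb R}\min\{m,2f(s)\}\,ds$.

\smallskip
{\bf (b)} Suppose that $m$ is even, that $m<2\nu(c)$, and that the two solutions of $f(s)=m/2$ are integers. Then equality holds in (a) for some $p$-divisible group with Newton polygon $\nu$.
\end{thm}

For $m\ge2\nu(c)$ the integral is the known value of $\gamma_D(n_D)$ (see [GV, Formula (5)]), so equality holds for all $D$. Replacing $(D,m)$ by $(D^N,Nm)$ multiplies the integral by $N^2$. If $m<2\nu(c)$, then (b) applies to this new pair once $N$ is sufficiently divisible. Hence (a) is the best possible bound that is homogeneous of degree two in $(\nu,m)$.

\begin{cor}\label{C2}
If $D$ is not ordinary, then $\gamma_D(m)\ge m(2n_D-m)$ for $0\le m\le n_D$. For each $n\ge1$ there exists $D$ with $n_D=n$ for which all these inequalities are equalities.
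\end{cor}

\begin{thm}\label{T4}
Let $c,d,m\ge1$. The minimum of $\gamma_D(m)$ over all isoclinic $D$ of codimension $c$ and dimension $d$ is
$$\max_{b\in\Z}\ \#\{(i,j)\in\N^2\mid i<c,\ j<d,\ b\le di+cj<b+m(c+d)\}.$$
A single $D$ attains this minimum for all $m$.
\end{thm}

These three results are proved in Section \ref{S5}. The closest earlier work is due to Lau, Nicole, and Vasiu. They proved that $n_D\le\lfloor2\nu(c)\rfloor$ for non-ordinary $D$ and that this is optimal for isoclinic $D$, cf. [LNV, Thm. 1.3 and Cor. 1.4]. Their results locate the level at which $\gamma_D$ becomes constant, while ours concern all its values. The reduction to $a$-number one in Section \ref{S5} follows their paper, and Corollary \ref{C2} uses their inequality.

Two questions are not settled here. We do not determine the exact minimum of $\gamma_D(m)$ for every $m$ and every non-isoclinic $\nu$. We also do not know whether $\gamma_D$ can be affine and non-constant on an interval $[q,2q+1]$ with $q\ge2$.

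\section{Rings of endomorphisms}

Let $W:=W(k)$, let $\sigma$ be its Frobenius automorphism, and let $W_m:=W/p^mW$. We view a $W$-module of finite length as a perfect algebraic group over $k$; its dimension is its length $\ell$. We identify such groups with their groups of $k$-valued points.

Let $(M,F,V)$ be the contravariant Dieudonn\'e module of $D$. Put $M_m:=M/p^mM$, $L:=\End_W(M)$, and $L_m:=L/p^mL$. For $x\in L[1/p]$ let $\varphi(x):=FxF^{-1}$. Let $R_m\subset L_m$ be the ring of elements that commute with $F$ and $V$, and let $R_m^0$ be the identity component of its additive group. We have $\dim R_m=\gamma_D(m)$, cf. [GV, Subsect. 2.1 and Thm. 5].

\subsection{A semilinear relation}\label{rel}

Choose a basis $(v_i)$ of $M$ and $\epsilon_i\in\{0,1\}$ such that the elements $v_i':=p^{-\epsilon_i}Fv_i$ also form a basis. The matrix units of the two bases satisfy $\varphi(E_{ij})=p^{\epsilon_i-\epsilon_j}E'_{ij}$.

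For $x,y\in L_m$ we write $x\to y$ if $yF=Fx$ and $Vy=xV$. Thus $R_m=\{e\mid e\to e\}$. For $x=\sum x_{ij}E_{ij}$ and $y=\sum y_{ij}E'_{ij}$, the relation $x\to y$ means that for all $i,j$ we have
\begin{equation}\label{entries}
y_{ij}=p\sigma(x_{ij}),\qquad y_{ij}=\sigma(x_{ij}),\qquad\text{or}\qquad py_{ij}=\sigma(x_{ij}),
\end{equation}
according as $\epsilon_i-\epsilon_j$ is $1$, $0$, or $-1$. Working entry by entry, we get:

\medskip
{\bf (i)} We have $x\to y$ if and only if $x$ has a lift $\tilde x\in L$ such that $\varphi(\tilde x)$ lies in $L$ and lifts $y$.

\smallskip
{\bf (ii)} The graph $\mathcal C$ of the relation is its own orthogonal for the perfect pairing $\tr(yy')-\sigma(\tr(xx'))$ on $L_m^{(\sigma)}\oplus L_m$.

\medskip
For a submodule $U\subset L_m$ let $\mathcal CU:=\{y\mid x\to y\text{ for some }x\in U\}$, and let $U^\perp$ be the orthogonal of $U$ for the trace form. By (ii), the orthogonal of $\mathcal C\cap(U\oplus L_m)$ is $\mathcal C+(U^\perp\oplus0)$. Looking at its elements of the form $(0,y)$, we get:

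\medskip
{\bf (iii)} We have $(\mathcal CU)^\perp=\mathcal C(U^\perp)$.

\subsection{The identity component}

The technique of iterating a relation goes back to [GP] and [Kr]. For $m=1$, the last assertion below is [GV, Cor. 6 (c)], and we use the same argument for it.

\begin{prop}\label{P1}
For $e\in R_m$ the following four statements are equivalent:

\smallskip
{\bf (a)} we have $e\in R_m^0$;

{\bf (b)} we have $\tr(ee')=0$ for all $e'\in R_m$;

{\bf (c)} there is a finite chain $0\to\cdots\to e$;

{\bf (d)} there is a finite chain $e\to\cdots\to0$.

\smallskip\noindent
If they hold, then the characteristic polynomial of $e$ is $X^r\in W_m[X]$.
\end{prop}

\pf By \ref{rel} (i), the characteristic polynomial of an element of $R_m$ is fixed by $\sigma$. So it has coefficients in $\Z/p^m\Z$ and is constant on $R_m^0$. As $R_m^0$ is an ideal, this shows that (a) implies both (b) and the last assertion.

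Assume (b). The submodules $\mathcal C^NL_m$ decrease, so they have a common value $U=\mathcal CU$ for $N\gg0$. Choose a surjection $\rho:P\to U$ from a finite free $W_m$-module. By choosing images of a basis, we find a $\sigma^{-1}$-linear map $\theta:P\to P$ with $\rho(\theta z)\to\rho(z)$ for all $z$. The linear form $\lambda(z):=\tr(e\rho(z))$ satisfies $\lambda(z)=\sigma(\lambda(\theta z))$, cf. \ref{rel} (ii). Hence it vanishes on the summand of the Fitting decomposition of $P$ on which $\theta$ is nilpotent. As $k$ is algebraically closed, the other summand is spanned by vectors fixed by $\theta$. These map into $R_m$, so $\lambda$ vanishes on them too. Thus $e\in U^\perp=\mathcal C^N0$, cf. \ref{rel} (iii), and (c) holds.

Assume (c). Extend the chain to $(x_t)_{t\in\Z}$ with $x_t=0$ for $t\le0$ and $x_t=e$ for $t\gg0$. The elements $e_t:=x_t-x_{t-1}$ satisfy $e_t\to e_{t+1}$, and almost all of them vanish. Every chain with these two properties defines a morphism
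\begin{equation}\label{family}
W_m\longrightarrow R_m,\qquad\lambda\longmapsto\sum_t\sigma^t(\lambda)e_t,
\end{equation}
whose image lies in $R_m^0$ because $W_m$ is connected. Here $1$ maps to $e$, so (a) holds.

The implications (b)$\Rightarrow$(d)$\Rightarrow$(a) follow by reversing all arrows and interchanging $\sigma$ and $\sigma^{-1}$.\eop

Let $J_m$ be the image of $R_m^0$ in $R_1$. Multiplication by $p$ identifies $R_{m-1}$ with the kernel of the reduction map from $R_m$ to $R_1$. So the $J_m$ form a decreasing sequence of connected groups with $\dim J_m=\delta_D(m)$. In particular, $\delta_D(m)=\delta_D(m+1)$ if and only if $J_m=J_{m+1}$.

\section{Cyclic truncations}

\subsection{Cyclic bases}\label{cyc}

We call a basis $(v_i)_{1\le i\le r}$ of $M_m$ {\it cyclic} if there are a permutation $\pi$ and $\epsilon_i\in\{0,1\}$ such that
$$Fv_i=p^{\epsilon_i}v_{\pi i}\qquad\text{and}\qquad Vv_{\pi i}=p^{1-\epsilon_i}v_i.$$
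By Kraft's classification, $M_1$ always has a cyclic basis (see [Kr] and [DX, Subsect. 1.1]).

We lift a cyclic basis to $M$ as follows. If $\epsilon_i=0$, take any lift of $v_i$. If $\epsilon_i=1$, take the image under $V$ of a lift of $v_{\pi i}$. This gives a basis as in Subsection \ref{rel} with $v_i'\equiv v_{\pi i}$ modulo $p^m$. So for some $g=1+p^m\xi$ with $\xi\in L$ we have
$$\varphi(x)=g\varphi_0(x)g^{-1},\qquad\text{where}\quad\varphi_0(\lambda E_{ij}):=\sigma(\lambda)p^{\epsilon_i-\epsilon_j}E_{\pi i,\pi j}.$$
Define $w_i:\Z\to\Z$ by $w_i(0)=0$ and $w_i(t+1)-w_i(t)=\epsilon_{\pi^ti}$, and put $h_{ij}:=w_i-w_j$. From (\ref{entries}) we get by induction on $|t|$:

\begin{fact}\label{F1}
Let $\cdots\to x_{-1}\to x_0\to x_1\to\cdots$ be a chain in $L_m$ such that the $(i,j)$ entry of $x_0$ is a unit. If $h_{ij}<m$ on the closed interval between $0$ and $t$, then the $(\pi^ti,\pi^tj)$ entry of $x_t$ is non-zero of valuation $h_{ij}(t)$. In particular, $h_{ij}(t)\ge0$.
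\end{fact}

\subsection{A criterion for strictness}

If $g=1$, then $\gamma_D$ is computed combinatorially in [DX]. The following criterion holds for every $g$.

\begin{prop}\label{P2}
Suppose that $M_m$ has a cyclic basis for which some $h_{ij}$ is periodic with $\max h_{ij}-\min h_{ij}=m$. Then $J_{m+1}\ne J_m$.
\end{prop}

\pf Let $h:=h_{ij}-\min h_{ij}$. Choose $t_0<t_1<t_2<t_3$ with $h(t_0)=h(t_2)=m$ and $h(t_1)=h(t_3)=0$. Let $E_t:=E_{\pi^ti,\pi^tj}$ and let $E_t^*$ be its transpose. Define elements of $L$ by
$$x_t:=p^{h(t)}E_t\quad(t_0\le t<t_2),\qquad y_t:=p^{m-h(t)}E_t^*\quad(t_1\le t<t_3),$$
and let them be zero for the other values of $t$. Modulo $p^m$ we have $x_t\to x_{t+1}$ for all $t$. By (\ref{family}), the element $e(\lambda):=\sum_t\lambda^{p^t}x_t$ of $L_1$ lies in $J_m$ for each $\lambda\in k$.

We have $y_t-\varphi_0(y_{t-1})=p^mz_t^0$, where $z^0_{t_1}=E^*_{t_1}$, $z^0_{t_3}=-E^*_{t_3}$, and the other $z_t^0$ vanish. Therefore $y_t-\varphi(y_{t-1})=p^mz_t$ with
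$$z_t\equiv z_t^0-[\xi,y_t]\pmod p.$$
For $e\in L$ with $\varphi(e)\in L$, a shift of the summation index gives
$$\sum_t\sigma^{-t}\tr\bigl(y_t(\varphi(e)-e)\bigr)=p^m\sum_t\sigma^{-t}\tr\bigl(z_t\varphi(e)\bigr).$$
From this and \ref{rel} (i) we see that the map $\Theta:L_1\to k$ given by $\Theta(e):=\sum_t\sigma^{-t}\tr(z_te)$ vanishes on $J_{m+1}$.

On the other hand, $\Theta(e(\lambda))$ is a finite sum $\sum_{a\in\Z}b_a\lambda^{p^a}$ with $b_0=\sum_t\sigma^{-t}\tr(z_tx_t)$. Both $x_ty_t$ and $y_tx_t$ are divisible by $p^m$, so $\tr([\xi,y_t]x_t)=\tr(\xi[y_t,x_t])$ vanishes modulo $p$. Hence $b_0=\tr(E^*_{t_1}E_{t_1})=1$, and $\Theta$ does not vanish on $J_m$.\eop

\subsection{Lifting cyclic bases}

\begin{prop}\label{P3}
If $J_2=J_3$, then $M_2$ has a cyclic basis.
\end{prop}

\pf Fix a cyclic basis of $M_1$. Compare indices $i$ through the lexicographic order of the periodic sequences $(\epsilon_{\pi^ti})_{t\ge0}$, and write $i\sim j$ if the two sequences agree. If $e\in R_1$ has a non-zero $(i,j)$ entry, then $i\succeq j$, by Fact \ref{F1} applied to the constant chain. So $R_1$ consists of block triangular matrices, and taking the diagonal blocks is a ring homomorphism
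$$\pr:R_1\longrightarrow\mathfrak l:=\bigoplus_{i\sim j}kE_{ij}.$$
It has nilpotent kernel and preserves characteristic polynomials. By (\ref{entries}), its image is
$$A:=\{a\in\mathfrak l\mid a_{\pi i,\pi j}=a_{ij}^p\text{ for all }i,j\}.$$
This is an $\mathbb F_p$-form of $\mathfrak l$ contained in $R_1$. As $A$ is finite, $\pr(R_1^0)=0$. Let $B\subset A$ be the image of $R_2$, and let $B^\perp\subset A$ be its orthogonal for the trace form. Let $c_2(x)$ be the coefficient of $X^{r-2}$ in the characteristic polynomial of $x$.

\smallskip
{\bf Step 1.} We show that $c_2$ vanishes on $B^\perp$. The sum of $pR_1^0$ and of the image of $R_3^0$ is a closed subgroup of $R_2^0$. It maps onto $J_3=J_2$, so its dimension is at least $\gamma_D(1)+\delta_D(2)$. Therefore it is all of $R_2^0$.

Let $a\in B^\perp$. Then $pa\in R_2$ is orthogonal to $R_2$, so it lies in $R_2^0$ by Proposition \ref{P1}. Hence for some $s\in R_1^0$ the element $p(a-s)$ lifts to $e\in R_3^0$. Write $e=pb$, with $b$ a lift of $a-s$. By Proposition \ref{P1} we have $p^2c_2(b)=c_2(e)=0$ in $W_3$. Thus $c_2(a)=c_2(a-s)=0$.

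\smallskip
{\bf Step 2.} Let $\mathfrak b:=k\otimes B\subset\mathfrak l$. As $c_2$ is a quadratic form, it also vanishes on $\mathfrak b^\perp=k\otimes B^\perp$. In each graded piece of $M_1$ for the block triangular structure, choose a composition series of $\mathfrak b$-modules. Let $S_1,\ldots,S_n$ be all the resulting factors. We claim that they are pairwise non-isomorphic.

Suppose that two of them are isomorphic, and identify these two. Let $\eta$ be a linear projector of rank one on this module. Choose $x\in\mathfrak l$ which preserves the composition series and induces $\eta$ on the first copy, $-\eta$ on the second, and $0$ on the other factors. Then $x\in\mathfrak b^\perp$ and $c_2(x)=-1$, a contradiction.

\smallskip
{\bf Step 3.} The ring $B/\rad(B)$ is a product of matrix rings over finite fields. Let $\prod_\alpha K_\alpha$ be its subring of diagonal matrices, each $K_\alpha$ being a field. By Step 2, this subring acts on $\bigoplus S_i$ through $r$ distinct characters.

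The surjection of $R_2$ onto $B/\rad(B)$ has nilpotent kernel. Lift the diagonal idempotents to orthogonal idempotents of $R_2$ with sum $1$. In each corner ring, lift a generator of $K_\alpha$ and apply Hensel's lemma in the commutative subring generated by the lift. This gives a homomorphism from $\prod_\alpha W_2(K_\alpha)$ to $R_2$ that lifts the diagonal subring. The $S_i$ are the factors of an $R_2$-stable filtration of $M_1$. Therefore $M_2$ is a direct sum of eigenspaces $W_2v_\chi$ which are free of rank one and belong to distinct characters $\chi$ of $\prod_\alpha W_2(K_\alpha)$.

We get $Fv_\chi=\lambda v_{\sigma\chi}$ and $Vv_{\sigma\chi}=\mu v_\chi$ with $\lambda\sigma(\mu)=p\ne0$ in $W_2$. So exactly one of $\lambda,\mu$ is a unit. Hence there are a unit $u_\chi$ and $\epsilon_\chi\in\{0,1\}$ with
$$Fv_\chi=p^{\epsilon_\chi}u_\chi v_{\sigma\chi}\qquad\text{and}\qquad V(u_\chi v_{\sigma\chi})=p^{1-\epsilon_\chi}v_\chi.$$
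Rescaling the $v_\chi$ along a $\sigma$-orbit of length $t$ so that all $u_\chi$ become $1$ amounts to solving one equation $\sigma^t(z)=uz$ in $W_2^\times$. This is possible as $k$ is algebraically closed.\eop

\subsection{Proof of Theorem \ref{T1}}\label{PT1}

Given a cyclic basis and $s\ge0$, the function
\begin{equation}\label{window}
t\longmapsto w_i(t+s)-w_i(t)=h_{\pi^si,i}(t)+w_i(s)
\end{equation}
is periodic. Its mean is $s\lambda_i$, where $\lambda_i$ is the mean of $\epsilon$ on the $\pi$-orbit of $i$. Let $o_i(s)$ be the difference between its maximum and its minimum. When $s$ increases by $1$, each of these two numbers increases by $0$ or $1$. So $o_i(0)=0$ and $|o_i(s+1)-o_i(s)|\le1$.

To prove (a), take a cyclic basis of $M_1$. As $D$ is not ordinary, $\epsilon$ is non-constant on some orbit. Thus some $o_i(1)$ equals $1$, and Proposition \ref{P2} gives $J_2\ne J_1$.

To prove (b), suppose that $J_2=J_3$. By Proposition \ref{P3}, $M_2$ has a cyclic basis. By Proposition \ref{P2}, no $o_i(s)$ equals $2$, so all $o_i(s)$ are at most $1$. Then each value of (\ref{window}) differs from the mean by less than $1$, which gives $|w_i(t)-t\lambda_i|<1$ for all $t\in\Z$. Consequently $h_{ij}(t)=2$ implies $t(\lambda_i-\lambda_j)>0$.

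As $n_D\ge2$, we have $J_2\ne0$ by (\ref{GV}). So some $e\in R_2^0$ has a unit entry, say in position $(i,j)$. By Proposition \ref{P1} there is a chain $0\to\cdots\to e\to\cdots\to0$. By Fact \ref{F1}, $h_{ij}$ takes the value $2$ both at a positive and at a negative integer. This contradicts the previous paragraph.\eop

\section{Groups of $a$-number one}\label{S4}

\subsection{Presentations}\label{pres}

The Dieudonn\'e ring $\E:=W[F,V]$ has the $W$-basis $(T_l)_{l\in\Z}$, where $T_l:=F^{-l}$ for $l\le0$ and $T_l:=V^l$ for $l\ge0$. We use the following standard description, cf. [LNV]. For $c,d\ge1$, the Dieudonn\'e modules of $p$-divisible groups of $a$-number one without slopes $0$ and $1$ are the modules $M=\E/\E\Psi$ with
$$\Psi=\sum_{l=-c}^d\psi_lT_l,\qquad\psi_{-c},\psi_d\in W^\times,\qquad\psi_l\in pW\text{ for }-c<l<d.$$
Moreover, $\nu$ is the lower convex hull of the points $(c+l,v(\psi_l)+\max\{0,l\})$, where $v$ is the $p$-adic valuation.

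Evaluation at the class of $1$ identifies $R_m$ with the kernel of $\Psi$ acting on $M_m$. The kernel and the cokernel have the same dimension, so
\begin{equation}\label{coker}
\gamma_D(m)=\dim\E/(\E\Psi+\Psi\E+p^m\E).
\end{equation}

Let $Z$ be the completion of the discrete valuation ring $\Z_p[u]_{(p)}$, and let $\mathcal O:=Z[[x,y]]/(xy-p)$. This is a regular local ring with regular parameters $x,y$. For $P\in\Z_p[x,y]$ put $P^u:=P(ux,u^{-1}y)$.

\begin{lemma}\label{L1}
For $M=\E/\E\Psi$ as above, the following two properties hold:

\smallskip
{\bf (a)} We have $\gamma_D(m)\le\ell(M/(V^dM+p^mM))$.

\smallskip
{\bf (b)} If $\Psi=P(F,V)$ with $P\in\Z_p[x,y]$, then $\gamma_D(m)=\ell(\mathcal O/(P,P^u,p^m))$.
\end{lemma}

\pf Let $\Lambda:=W[\tau,\tau^{-1}]$ with $\tau a=\sigma(a)\tau$. It acts on $W_m$ with $\tau$ acting as $\sigma$. In a basis of $M$, the action of $\Psi$ is given by a square matrix $\mathcal M$ over $\Lambda$. We claim that the dimension of its cokernel on $W_m^r$ equals the length of its cokernel on the right module $W_m((\tau))^r$ over the skew Laurent series ring.

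An element of $\Lambda\setminus p\Lambda$ acts on $W_m$ as an isogeny and is a unit of $W_m((\tau))$. So neither number changes if we multiply a row or a column by such an element, or if we perform an elementary operation. The ring $\Lambda$ is a noetherian domain, hence an Ore domain, and $\Lambda/p\Lambda$ is a domain. Therefore, for non-zero $a,b\in\Lambda$ with $v(a)\le v(b)$, there is a relation $b'a=a'b$ with $a'\notin p\Lambda$, and likewise on the other side. Using pivots of minimal valuation, we can thus make $\mathcal M$ diagonal. A diagonal entry $a$ contributes $\min\{v(a),m\}$ to both numbers. This proves the claim.

We have $\mathcal M\tau^d=\mathcal M_0+\mathcal M_1\tau+\cdots$, where the $\mathcal M_i$ have entries in $W$ and $\mathcal M_0$ has image $V^dM$. Let $C$ be the cokernel of $\mathcal M\tau^d$ over $W_m[[\tau]]$. Then $\ell(C[\tau^{-1}])\le\ell(C/C\tau)$. Indeed, we may divide $C$ by its $\tau$-power torsion. A composition series of $C[\tau^{-1}]$ then induces a filtration of $C$ with non-zero factors without $\tau$-torsion, and each factor contributes to $C/C\tau$ by Nakayama's lemma. This gives (a).

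In case (b) we have $M=W\otimes_{\Z_p}M'$ with $M':=\Z_p[x,y]/(xy-p,P)$, and $\mathcal M$ is the matrix of $P(\tau x,\tau^{-1}y)$. The diagonalization can be carried out over the commutative ring $\Z_p[\tau,\tau^{-1}]$. Putting $\tau=u$, it also computes the length of the cokernel of $P^u$ on $Z\otimes M'/p^mM'=\mathcal O/(P,p^m)$.\eop

\subsection{Proof of Theorem \ref{T2}}\label{PT2}

Take $\Psi=F^{n+q}+F^qV^n+V^{2n}$ and $I:=(P,P^u)\subset\mathcal O$. In $P^u$ the three monomials are multiplied by distinct powers of $u$, whose differences are units of $Z$. So for suitable $a,b\in Z^\times$ we have
$$I=(x^q\Phi,\,y^n\Phi'),\qquad\Phi:=x^n-ay^n,\qquad\Phi':=y^n-bx^q.$$
As $n>q$, the element $\Phi'$ is congruent modulo $\Phi$ to a unit times $x^q$.

If an ideal $(g_1g_2,h)$ of $\mathcal O$ has finite colength, then $(g_1g_2,h):g_1=(g_2,h)$, and its colength is the sum of those of $(g_1,h)$ and $(g_2,h)$. Applying this repeatedly with $p=xy$, we get:
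$$\begin{array}{c|c|c}
 & I:p^m & \text{colength}\\ \hline
0\le m\le q&(x^{q-m}\Phi,\ y^{n-m}\Phi')&(q-m)(2n-m)+n(n+q-m)\\
q\le m\le2q&(\Phi,\ x^{2q-m}y^{n-m})&n(n+2q-2m)\\
2q\le m\le n&(x^{n+2q-m},\ y^{n-m})&(n+2q-m)(n-m).
\end{array}$$
By Lemma \ref{L1} (b), $\gamma_D(m)=\ell(\mathcal O/I)-\ell(\mathcal O/(I:p^m))$. This gives the stated values of $\delta_D(m)$, and $\delta_D(m)=0$ for $m>n$. Thus $n_D=n$ by (\ref{GV}).\eop

\section{Newton polygons and lower bounds}\label{S5}

\subsection{A counting lemma}\label{count}

Removing the \'etale and multiplicative factors of $D$ changes neither $\gamma_D$ nor $f$. So in proving Theorems \ref{T3} and \ref{T4} we assume that $D\ne0$ has no slopes $0$ and $1$.

On the quadrant $\mathbb R_{\ge0}^2$ we use the area-preserving coordinates $s=j-i$ and $\min\{i,j\}$ of a point $(i,j)$. We call them its {\it diagonal} and its {\it height}. The region with {\it profile} $g$ is the set of points of height at least $g(s)$.

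Let $\Delta$ be the region with profile $f$. It is convex. Apart from two half-axes, its boundary is the polygon $t\mapsto(c-t+\nu(t),\nu(t))$ from $(c,0)$ to $(0,d)$. Below, edges mean bounded edges, and they are ordered by increasing $s$.

If $X\subset\N^2$ is stable under addition of $(1,1)$, let $\E(X)$ be the $W$-span of the $F^iV^j$ with $(i,j)\in X$. Its colength in $\E$ is the cardinality of $X^c:=\N^2\setminus X$.

\begin{lemma}\label{L2}
Let $X,Y\subset\N^2$ be cofinite and stable under addition of $(1,1)$. If $X+(\Delta\cap\N^2)\subset Y$, then
$$\gamma_D(m)\ge\#\{(i,j)\in Y^c\mid\min\{i,j\}<m\}-2\,\#X^c.$$
\end{lemma}

\pf By a theorem of Oort, $D$ is a specialization of a $p$-divisible group with the same Newton polygon and with $a$-number one (see [Oo, Sect. 2] and [LNV, Sect. 1]). The numbers $\gamma_D(m)$ go up under specialization, cf. [GV, Subsect. 1.1]. So after enlarging $k$ we may assume that $M=\E/\E\Psi$, with $\Psi\in\E(\Delta\cap\N^2)$. Then $(\alpha,\beta)\mapsto\alpha\Psi+\Psi\beta$ induces a homomorphism of algebraic groups
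$$(\E/\E(X))^2\longrightarrow\E/(\E(Y)+p^m\E).$$
Its cokernel is a quotient of the group in (\ref{coker}). The lemma follows by comparing dimensions.\eop

\subsection{Proof of Theorem \ref{T3} (a)}\label{PT3a}

If $m<2\nu(c)$, let $s_1<0<s_2$ be the solutions of $f(s)=m/2$. Otherwise let $s_1=s_2=0$. Let $\Delta'$ be the region with profile
$$f_1(s):=f(s+s_1)\quad(s\le0),\qquad f_1(s):=f(s+s_2)\quad(s\ge0).$$
Its boundary arises from that of $\Delta$ by deleting the arc over $[s_1,s_2]$ and joining translates of the two remaining arcs. So $\Delta'$ is convex. The boundary of a Minkowski sum is obtained by merging the edges of the summands in the order of their directions. Hence $\Delta+\Delta'$ has profile
$$f_2(s)=\begin{cases}2f((s+s_1)/2)&\text{if }s\le s_1,\\ f(s)+m/2&\text{if }s_1<s<s_2,\\ 2f((s+s_2)/2)&\text{if }s\ge s_2.\end{cases}$$

For $\theta\in[0,1)^2$ apply Lemma \ref{L2} to
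$$X=\{z\in\N^2\mid z+\theta\in\Delta'\},\qquad Y=\{z\in\N^2\mid z+\theta\in\Delta+\Delta'\}.$$
A lattice point $z$ has height less than $m$ if and only if $z+\theta$ does. So averaging over $\theta$ turns the two cardinalities into areas. We get
$$\gamma_D(m)\ge\int\min\{m,f_2\}-2\int f_1=m(s_2-s_1)+2\int f_1=\int\min\{m,2f\}.$$
This proves Theorem \ref{T3} (a).\eop

\subsection{Proof of Theorem \ref{T3} (b)}

We keep the notations of Subsection \ref{PT3a}. Consider an edge of $\Delta$. Let $H$ be the length of its range of diagonals. Let $\omega_1$ and $\omega_2$ be the lengths of the parts of this range with $s\le s_1$ and $s\ge s_2$, and let $\omega:=\omega_1+\omega_2$. The parallel edges of $\Delta'$ and $\Delta+\Delta'$ have ranges of lengths $\omega$ and $H+\omega$.

Mark the two ends of the edge. Also mark the point of the edge whose diagonal is at distance $\omega$ from that of the first end if $\omega_1\ge\omega_2$, and from that of the last end otherwise. By hypothesis the boundary points of $\Delta$ on the diagonals $s_1$ and $s_2$ are lattice points, so all marked points are lattice points. Let $P$ be the sum of the $x^iy^j$ over the set of marked points of all edges. Let $D$ be defined by $\Psi=P(F,V)$; its Newton polygon is $\nu$.

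We also write $T_l$ for $x^{-l}$ or $y^l$ in $\mathcal O$. Let $[j_-,j_+]$ be the support of $f_1$. The $Z$-module $\mathcal O/(P,P^u,p^m)$ is generated by the $T_l$ with $j_--c\le l<j_++d$. Among the relations between these generators are
$$T_jP,\ T_jP^u\quad(j_-\le j<j_+)\qquad\text{and}\qquad p^mT_l\quad(s_1\le l<s_2).$$
The number of these relations equals the number of generators. Let $\mathcal S$ be the square matrix whose columns are the relations $T_jP$ and $T_jP^u$, with the rows $s_1\le l<s_2$ deleted. Lemma \ref{L1} (b) gives
\begin{equation}\label{det}
\gamma_D(m)\le m(s_2-s_1)+v(\det\mathcal S).
\end{equation}

A non-zero entry of $\mathcal S$ in row $l$ and in a column of index $j$ comes from a single marked point. Its valuation is at least $f_2(l)-f_1(j)$. Equality holds if and only if the sum of this marked point and of the boundary point of $\Delta'$ on the diagonal $j$ lies on the boundary of $\Delta+\Delta'$. This means that the two points have parallel supporting lines. Form a matrix $\bar{\mathcal S}$ over $\mathbb F_p(u)$ by keeping the unit parts of the entries for which equality holds and replacing the other entries by $0$. We check that $\bar{\mathcal S}$ is invertible.

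Group the columns by the edges of $\Delta'$ and the rows by the edges of $\Delta+\Delta'$, counting each vertex with the edge that starts at it. A column has non-zero entries only in rows that belong to the parallel edge or to earlier edges. So $\bar{\mathcal S}$ is block triangular, with one block for each edge of $\Delta$ with $\omega>0$.

Up to scaling of columns, this block is the following linear map. It sends a pair $(\alpha,\beta)$ of polynomials in $t$ of degree less than $\omega$ to the lowest $2\omega_1$ and the highest $2\omega_2$ of the $H+\omega$ coefficients of
$$\alpha(t)Q(t)+\beta(t)Q(u^{-1}t).$$
Here $Q$ is the polynomial of degree $H$ whose monomials correspond to the marked points of the edge. After reversing all polynomials and inverting $u$ if necessary, we may assume that $\omega_1\ge\omega_2$. Then $Q=1+t^\omega Q_1$ with $Q_1(0)=1$.

It suffices to check injectivity after the specialization $u^{-1}=0$. The displayed polynomial then becomes $(\alpha+\beta)+t^\omega\alpha Q_1$. If its lowest $2\omega_1$ coefficients vanish, then $\alpha+\beta=0$ and $t^{\omega_1-\omega_2}$ divides $\alpha$. If its highest $2\omega_2$ coefficients vanish too, then $\deg\alpha<\omega_1-\omega_2$. So $\alpha=\beta=0$.

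As $\bar{\mathcal S}$ is invertible, we have
$$v(\det\mathcal S)=\sum_{l\notin[s_1,s_2)}f_2(l)-2\sum_jf_1(j)=4\int f_1-2\int f_1.$$
The second equality holds because $f_1$ and $f_2$ are affine between consecutive integers and $f_2(s_1)=f_2(s_2)$. By (\ref{det}), $D$ attains the lower bound of Subsection \ref{PT3a}.\eop

\subsection{Proof of Corollary \ref{C2}}

A supporting line of $\nu$ at $c$ has a slope $\lambda\in(0,1)$, and we have $f(s)\ge\nu(c)+\lambda s-\max\{0,s\}$ for all $s$. Recall that $n_D\le2\nu(c)$, cf. [LNV, Thm. 1.3]. So for $0\le t\le n_D$ the set where $2f>t$ has measure at least
$$\Bigl(\nu(c)-\frac t2\Bigr)\Bigl(\frac1\lambda+\frac1{1-\lambda}\Bigr)\ge2(n_D-t).$$
Integrating over $t\in[0,m]$ and using Theorem \ref{T3} (a), we get $\gamma_D(m)\ge m(2n_D-m)$.

For $\Psi=F^n+V^n$ we have $(P,P^u)=(x^n,y^n)$. By Lemma \ref{L1} (b), $\gamma_D(m)$ equals $m(2n-m)$ for $m\le n$ and $n^2$ for $m\ge n$. Thus $n_D=n$ and equality holds throughout.\eop

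\subsection{Proof of Theorem \ref{T4}}

By Cartier duality we may assume that $c\le d$. Put $\deg(i,j):=di+cj$. As $\nu$ is linear, $\Delta$ is the part of the quadrant where $\deg\ge cd$. For $e\in\Z$ let $N(e)$ be the number of points of $\N^2$ of degree less than $e$, and let
$$G(e):=N(e+cd)-N(e+cd-mr)-2N(e).$$
Lemma \ref{L2} with $X=\{\deg\ge e\}$ and $Y=\{\deg\ge e+cd\}$ gives $\gamma_D(m)\ge\max G$.

\smallskip
{\bf Step 1.} We identify $\max G$. Let $S(e)$ be the cardinality in Theorem \ref{T4} for $b=e+cd-mr$. By inclusion and exclusion,
$$S(e)=G(e)+N(e-cd)-N(e-cd-mr)+2N(e-mr).$$
So $S(e)\ge G(e)$, with equality for $e\le\min\{cd,mr\}$. The central symmetry of the rectangle gives $S(e)=S((m-1)r+1-e)$. Also $S(e)\le S(cd)$ for $e\ge cd$. Hence $S$ attains its maximum at some $e\le\min\{cd,mr\}$, and $\max S=\max G$.

\smallskip
{\bf Step 2.} Take $\Psi=\sum_{l=-c}^dp^{\lceil f(l)\rceil}[z_l]T_l$, where $[z_l]$ is the Teichm\"uller lift of $z_l\in k^\times$. This defines an isoclinic $D$. Let $C:=M/(V^dM+p^mM)$. We will show that $\ell(C)\le\max G$ for $z$ in a dense open subset of $(k^\times)^{r+1}$. By Lemma \ref{L1} (a), this proves the formula. It also proves the last assertion of the theorem, because for $m\ge d$ we have $\max S=cd\ge\gamma_D(m)$, so that only finitely many $m$ matter.

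As $F^{c+1}M\subset pM$, we have $C=\E/(\E\Psi+\E(\Omega^c))$ with
$$\Omega:=\{(i,j)\in\N^2\mid i<m(c+1),\ j<d,\ \min\{i,j\}<m\}.$$
Let $\Sigma$ be the finite set of diagonals that meet $\Omega$, and let $b_l$ be the number of points of $\Omega$ on the diagonal $l$. The $W$-module $C$ is presented by the generators $T_l$ and the relations $p^{b_l}T_l$ and $T_j\Psi$, where $l,j\in\Sigma$. The coefficient of $T_l$ in $T_j\Psi$ has the form $p^{a_{lj}}[z_{l-j}]^{p^{-j}}$ if $-c\le l-j\le d$. Otherwise it is zero, and we put $a_{lj}:=\infty$.

The length of $C$ is the least valuation of a maximal minor of this presentation. Distinct non-zero terms in the expansion of one minor involve distinct monomials in $z$. Indeed, the exponent of $z_n$ is the sum of the $p^{-j}$ over the columns $T_j\Psi$ matched with the row $j+n$, and this sum determines these columns. So for $z$ in a dense open set there is no cancellation among the terms of least valuation.

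For such $z$, the length $\ell(C)$ is the minimal cost of the following assignment problem. Each row $l$ either pays $b_l$, or takes a column $j$ and pays $a_{lj}$, and no column is taken twice. By Egerv\'ary's duality theorem for weighted bipartite matchings (see [Sc, Ch. 17]), there are integers $\alpha_j\ge0$ with
$$\ell(C)=\sum_{l\in\Sigma}\min\Bigl\{b_l,\ \min_{j\in\Sigma}(a_{lj}+\alpha_j)\Bigr\}-\sum_{j\in\Sigma}\alpha_j.$$
Let $X$ be obtained from $\N^2$ by removing the first $\alpha_j$ points of each diagonal $j\in\Sigma$. Let $\Delta_1$ be the set of lattice points of $\Delta$ on the diagonals $-c,\ldots,d$. Since $\Omega^c+\N^2\subset\Omega^c$, the last formula reads
\begin{equation}\label{hall}
\ell(C)=\#\bigl(\Omega\setminus(X+\Delta_1)\bigr)-\#X^c.
\end{equation}

\smallskip
{\bf Step 3.} We bound (\ref{hall}) by means of the following elementary implication:
\begin{equation}\label{box}
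i<c,\quad j<d,\quad\deg(i,j)\ge e+cd\quad\Longrightarrow\quad di>e\ \text{ and }\ cj>e.
\end{equation}
Let $(i_0,j_0)$ be a point of $X$ of minimal degree $e$. Consider a point $(i,j)$ of $\Omega\setminus(X+\Delta_1)$ of degree at least $e+cd$. If $i<c$, then (\ref{box}) gives $i>i_0$ and $j>j_0$. Then $(i-i_0,j-j_0)\in\Delta_1$, which is impossible. So $i\ge c$, and $(i-c,j)$ is a point of $X^c$ of degree at least $e$. The set $X^c$ also contains all $N(e)$ points of degree less than $e$. Therefore
$$\ell(C)\le U(e):=\#\{(i,j)\in\N^2\mid j<d,\ \min\{i,j\}<m,\ \deg(i,j)<e+cd\}-N(e).$$

If $e\le md$, then the $N(e)$ points with $j\ge d$ and degree less than $e+cd$ all have $i<m$. Thus $U(e)=G(e)$.

If $e\ge md$, then also $e\ge mc$. By (\ref{box}), a point of degree $e+cd$ with $j<d$ and $\min\{i,j\}<m$ must have $i\ge c$. Subtracting $(c,0)$ maps such points injectively to points of degree $e$. Thus $U(e+1)\le U(e)$.

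We conclude that $U(e)\le\max G$ for all $e$. Hence $\ell(C)\le\max G$, and Theorem \ref{T4} holds.\eop

\end{document}
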